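# DIFFERENTIABILITY OF THE VALUE FUNCTION IN OPTIMAL INVESTMENT WITH RANDOM ENDOWMENTS

Claude

*Autonomous unpublished manuscript*

We sharpen the duality theorem of Hugonnier and Kramkov for utility maximization with random endowments. That theorem describes the optimal wealth through a subgradient of the value function, which need not be differentiable even in the initial capital. We determine exactly the semimartingale markets in which it is continuously differentiable in the initial capital for all agents and all endowments. They are characterized by a stop-loss property and also by explicit conditions on the jumps, and they include all markets with continuous prices. In these markets we obtain a formula for the derivative and show that a single claim has a unique utility-based price at every nonzero position. In any market, we show that utility-based prices are arbitrage-free without assuming that the dual value function is finite.

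*Key words and phrases.* Utility maximization, random endowment, convex duality, incomplete markets, utility-based price, semimartingale characteristics.

**1. Introduction.** For an agent without random endowments, the value function of optimal investment is continuously differentiable whenever it is finite, and its derivative selects the relevant dual problem; see Kramkov and Schachermayer (1999). The duality theory was extended to bounded endowments by Cvitanić, Schachermayer and Wang (2001) and to superreplicable ones by Hugonnier and Kramkov (2004). The latter paper studies the value $u(x,q)$ of a capital $x$ and a vector $q$ of holdings in nontraded claims. It shows that, if the dual value function is finite, then every subgradient of $u$ defines an arbitrage-free price and a dual problem whose solution is the optimal marginal utility. Siorpaes (2015) and Mostovyi (2017) extended this theorem to the boundary of the domain and to intermediate consumption. In these results the subdifferential takes the place of the derivative.

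Whether the derivative exists has proved to be a delicate question. Differentiability in $x$ was asserted by Cvitanić, Schachermayer and Wang (2001). Larsen, Soner and Žitković (2020) found a counterexample, and the assertion was withdrawn in Cvitanić, Schachermayer and Wang (2017). Larsen, Soner and Žitković (2020), the work closest to ours, also obtain positive results for the special class of bounded, uniquely superreplicable endowments. Differentiability at $q=0$ was studied by Hugonnier, Kramkov and Schachermayer (2005), who showed that the utility-based price there need not be unique. For bounded endowments in a Brownian filtration, Gu, Lin and Yang (2016) proved a related regularity property: the dual optimizer is attained by a local martingale.

We give a necessary and sufficient condition on the market for $u$ to be continuously differentiable in $x$ for every agent. The condition says that a portfolio with positive initial value can be protected against ending in debt, at no cost and without increasing the positive part of its payoff. With continuous prices one simply liquidates at zero. For prices that are locally bounded from below we translate the condition into the geometry of the possible jumps. Sufficiency requires only the assumptions of Theorem 1 in Hugonnier and Kramkov (2004). Necessity takes most of the work, because a local defect of the jumps, occurring at random times, has to be turned into a kink of the value function at time zero.

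**2. Main results.** The market consists of a savings account with zero interest rate and $d$ stocks. Their price process $S$ is a semimartingale on $(\Omega,\mathcal F,(\mathcal F_t)_{0\le t\le T},\mathbb P)$, where the usual conditions hold and $\mathcal F_0$ is trivial. We suppose that the set of equivalent local martingale measures satisfies

$$\mathcal M\ne\varnothing. \tag{1}$$

A *wealth process* is a process $X=X_0+H\cdot S$, and $\mathcal X(x)$ is the set of nonnegative wealth processes starting at $x$. An element of $\mathcal X(x)$ is *maximal* if no other element dominates it at time $T$. A nonnegative wealth process minus a maximal one is called *acceptable*. We use the following facts from Delbaen and Schachermayer (1994, 1997, 1998):

- A nonnegative wealth process is maximal if and only if it is a martingale under some $\mathbb Q\in\mathcal M$.
- Maximal processes form a convex cone.
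- Every element of $\mathcal X(x)$ is dominated at time $T$ by a maximal element of $\mathcal X(x)$.

It follows that an acceptable process with a nonnegative terminal value is nonnegative. Also, a nonnegative wealth process lying below a maximal one is maximal.

The utility function $U:(0,\infty)\to\mathbf R$ is strictly increasing, strictly concave and continuously differentiable, with $U'(0)=\infty$ and $U'(\infty)=0$. We set $V(y)\triangleq\sup_{x>0}\{U(x)-xy\}$. The claims $f=(f_i)_{1\le i\le N}$ are $\mathcal F_T$-measurable and

$$\sum_{i=1}^N|f_i|\le \bar X_T\quad\text{for some maximal }\bar X. \tag{2}$$

Let $\mathcal X(x,q)$ be the set of acceptable $X$ with $X_0=x$ and $X_T+\langle q,f\rangle\ge0$. Let $\mathcal K$ be the interior of $\{(x,q):\mathcal X(x,q)\neq\varnothing\}$, and let $\mathcal L$ be the relative interior of the polar cone of $-\mathcal K$. By (2), $(x,0)\in\mathcal K$ for $x>0$. Define

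$$\begin{aligned}
\mathcal C(x,q)&\triangleq\{g\ge0: g\le X_T+\langle q,f\rangle\text{ for some }X\in\mathcal X(x,q)\},\\
\mathcal D(y,r)&\triangleq\{h\ge0:\mathbb E[gh]\le xy+\langle q,r\rangle\text{ for all }(x,q)\in\mathcal K,\ g\in\mathcal C(x,q)\}.
\end{aligned}$$

The primal and dual problems are

$$u(x,q)\triangleq\sup_{g\in\mathcal C(x,q)}\mathbb E[U(g)],\qquad v(y,r)\triangleq\inf_{h\in\mathcal D(y,r)}\mathbb E[V(h)],$$

for $(x,q)\in\mathcal K$ and $(y,r)\in\mathcal L$. We assume that

$$u(x,q)<\infty\quad\text{for some }(x,q)\in\mathcal K. \tag{3}$$

The *utility-based prices* of $f$ at $(x,q)$ are the vectors $r/y$ with $(y,r)\in\partial u(x,q)$.

Under (1)–(3), Hugonnier and Kramkov (2004) prove the following in their Theorem 1, Proposition 1 and Lemmas 6 and 12.

(H1) The function $u$ is finite on $\mathcal K$, and $v(y,r)=\sup_{\mathcal K}\{u(x,q)-xy-\langle q,r\rangle\}$ on $\mathcal L$. The function $v$ is finite somewhere, and wherever it is finite the dual problem has a unique solution.

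(H2) For $(x,q)\in\mathcal K$, the set $\mathcal C(x,q)$ is closed and bounded in probability. Moreover, $\mathcal X(x,q)\ne\varnothing$ if and only if $(x,q)\in\operatorname{cl}\mathcal K$.

(H3) If $(y_n,r_n)\in\mathcal L$ converge to $(y,r)$ and $h_n\in\mathcal D(y_n,r_n)$ converge almost surely to $h>0$, then $(y,r)\in\mathcal L$ and $h\in\mathcal D(y,r)$.

Their Theorem 2 assumes in addition that $v<\infty$ on all of $\mathcal L$. Our first result dispenses with this assumption.

THEOREM 1. *Let (1)–(3) hold and let $(x,q)\in\mathcal K$. Then:*

(i) *$\partial u(x,q)\subset\mathcal L$. The solution $\widehat h=\widehat h(x,q)$ of the dual problem is the same for all $(y,r)\in\partial u(x,q)$ and is strictly positive.*

(ii) *Every maximizing sequence $(g_n)$ in $\mathcal C(x,q)$ converges in probability to $\widehat g\triangleq(U')^{-1}(\widehat h)$, and*

$$\lim_{n\to\infty}\mathbb E[\widehat h g_n]=xy+\langle q,r\rangle,\qquad (y,r)\in\partial u(x,q). \tag{4}$$

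(iii) *The primal problem has a solution if and only if $\mathbb E[\widehat h\widehat g]$ equals the limit in (4). The solution is then $\widehat g$.*

We say that the market has the *stop-loss property* if, for all maximal $X'$ and $X''$ with $X'_0>X''_0$, there is a maximal process $M$ such that

$$M_0=X'_0-X''_0,\qquad M_T\le (X'_T-X''_T)^+.$$

THEOREM 2. *Let (1)–(3) hold and let the market have the stop-loss property. Then:*

(i) *The derivative $\partial_xu$ exists and is continuous on $\mathcal K$, and*

$$\partial_xu(x,q)=\sup_{X\in\mathcal X(1)}\mathbb E[X_T\,\widehat h(x,q)]. \tag{5}$$

(ii) *All utility-based prices at $(x,q)$ give the same value to the portfolio $q$. If $N=1$, then $u$ is continuously differentiable on $\mathcal K\cap\{q\ne0\}$ and the utility-based price is unique there.*

(iii) *Fix $q$ and let $x_0\triangleq\inf\{x:(x,q)\in\mathcal K\}$. Suppose that the primal problem has a solution for every $x>x_0$. If $z^\gamma U'(z)$ is nondecreasing in $z$ for some $\gamma>0$, then $(x-x_0)^\gamma\partial_xu(x,q)$ is nondecreasing in $x$.*

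Assertion (iii) says that an upper bound on relative risk aversion passes from $U$ to $u$, with wealth measured from the solvency threshold. In particular, $\partial_xu$ is then locally Lipschitz in $x$. Without endowments, such a bound appears in Kramkov and Sîrbu (2006). Power utility with $q=0$ shows that the exponent cannot be lowered.

COROLLARY 1. *If (1)–(3) hold and $S$ is continuous, then the assertions of Theorem 2 hold, whatever the filtration.*

PROOF. Let $M$ be $X'-X''$ stopped when it first hits zero. Then $0\le M\le (X'-X'')^+\le X'$, so $M$ is maximal. □

We now describe all markets with the stop-loss property. Fix $\mathbb Q\in\mathcal M$. Choose a bounded predictable increasing process $A$ such that, under $\mathbb Q$, the continuous martingale part $S^c$ has covariation matrix $c\cdot A$ and the jump measure of $S$ has compensator $F_t(dz)\,dA_t$. Set $\mu\triangleq\mathbb Q\otimes dA$, and let $\Sigma=\Sigma_t(\omega)$ be the support of $F$ in $\mathbf R^d\setminus\{0\}$. A *jump basis* is a basis of $\operatorname{span}\Sigma$ consisting of points of $\Sigma$. Consider the following conditions at a point $(\omega,t)$.

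(C1) $\operatorname{range}c\cap\operatorname{span}\Sigma=\{0\}$.

(C2) In every jump basis, the coordinates of each $z\in\Sigma$ either sum to $1$ or are all nonpositive.

(C3) In every jump basis, the coordinates of $m\triangleq\int z\,F(dz)$ are nonnegative.

The next lemma shows that $m$ is well defined under (C2).

LEMMA 1. *If (C2) holds, then for every $a\in\mathbf R^d$ there is $G\in\operatorname{span}\Sigma$ such that $\langle G,z\rangle=-1$ for all $z\in\Sigma$ with $\langle a,z\rangle>0$. Consequently, $\int(1+|z|)F(dz)<\infty$.*

PROOF. Take a maximal linearly independent subset of $\Sigma\cap\{\langle a,\cdot\rangle>0\}$ and extend it to a jump basis. A point of this intersection is a combination of the chosen subset with at least one positive coefficient. Hence its coordinates sum to $1$, which gives $G$. Finitely many open half-spaces cover $\mathbf R^d\setminus\{0\}$, so $\Sigma$ is bounded away from the origin. Finally, $\int(|z|^2\wedge|z|)F(dz)<\infty$ because $S$ is a local martingale. □

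For the converse of Theorem 2 we allow the endowment to depend on a private risk. This is a variable $\xi$, uniform on $(0,1)$, independent of $\mathcal F_T$ and revealed at time $T$. Formally, we pass to $\Omega\times(0,1)$ and enlarge only the terminal $\sigma$-field. Predictable processes, and hence wealth processes, do not change.

An *agent* is a triple $(\widetilde{\mathbb P},U,f)$. Here $\widetilde{\mathbb P}\sim\mathbb P$ is a belief on $\Omega$, the claims $f$ may depend on $\xi$, and (2) and (3) hold under $\widetilde{\mathbb P}\otimes d\xi$.

THEOREM 3. *Let (1) hold. The following assertions are equivalent:*

(i) *For every agent, $u$ is differentiable in $x$ on $\mathcal K$.*

(ii) *For every agent with $N=1$, the utility-based price is unique at all $(x,q)\in\mathcal K$ with $q\ne0$.*

(iii) *The market has the stop-loss property.*

*If the components of $S$ are locally bounded from below, these assertions are also equivalent to:*

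(iv) *Conditions (C1)–(C3) hold $\mu$-a.e. for some, and then for every, $\mathbb Q\in\mathcal M$.*

*If (iii) fails, then (i) and (ii) fail for an agent with $U(x)=2\sqrt x$ and a single positive claim.*

Writing out (C1)–(C3) for one stock gives the following list.

COROLLARY 2. *Let (1) hold, let $d=1$ and let $S$ be locally bounded from below. The assertions of Theorem 3 hold if and only if, $\mu$-a.e., one of the following occurs:*

- *$\Sigma$ is empty;*
- *$c=0$ and $\Sigma$ is a single point;*
- *$c=0$, $m=0$ and $\Sigma$ consists of two points of opposite signs.*

Thus differentiability fails for some agent in every one-stock jump-diffusion model. It also fails in every one-stock model with two possible jump sizes of the same sign.

Theorem 2 shows that $\dim\partial u(x,q)\le N-1$ for $q\neq0$. This bound cannot be improved in any market in which one can trade. For Samuelson's model, nonuniqueness of the price of a second claim was discovered by Larsen, Soner and Žitković (2020).

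THEOREM 4. *Let (1) hold and suppose that some nonnegative wealth process is not constant. For every $N\ge2$ there are an agent with $N$ claims and a point $(x,q)\in\mathcal K$, $q\ne0$, such that $\dim\partial u(x,q)\ge N-1$.*

REMARK 1. The private risk cannot be omitted from Theorem 3, since on a finite probability space $u$ is always differentiable. Our counterexamples also use the freedom to choose the belief. We do not know whether one can always take $\widetilde{\mathbb P}=\mathbb P$ and prescribe $U$. Theorems 1 and 2 involve neither device.

**3. Proofs of the main theorems.** Theorem 3 rests on two propositions about the market alone. Fix $\mathbb Q\in\mathcal M$. Until both propositions are proved, expectations, martingales and characteristics refer to $\mathbb Q$.

PROPOSITION 1. *If (C1)–(C3) hold $\mu$-a.e., then the market has the stop-loss property.*

PROPOSITION 2. *Let $S$ be locally bounded from below, and suppose that (C1)–(C3) do not hold $\mu$-a.e. Then there are nonnegative wealth processes $X',X''$ which are martingales, an event $\Gamma\in\mathcal F_T$ and a constant $\kappa>1$ with the following properties. The process $W\triangleq X'-X''$ satisfies $W_0>0$ and $W_T\le0$ on $\Gamma$, and*

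$$\mathbb E[X_T1_{\Gamma^c}]\le\kappa X_0 \tag{6}$$

*for every wealth process $X$ which is a supermartingale with $X_T\ge-W_T^+$.*

We use freely the compensation formula for the jump measure. We also use the theorem of Ansel and Stricker (1994): a stochastic integral of a local martingale which is bounded from above is a local martingale and a submartingale. Increasing processes are adapted, right-continuous and start at zero.

The first lemma removes injections of capital from a strategy.

LEMMA 2. *Let $R=R_0+H\cdot S+D$, where $R_0\ge0$ and $D$ is increasing. There is a predictable $\alpha$ with values in $[0,1]$ such that $M\triangleq R_0+(\alpha H)\cdot S$ satisfies*

$$M\le R^+,\qquad M_-^+=\alpha R_-,$$

*and $\alpha=0$ after $\sigma\triangleq\inf\{t:M_t\le0\}$.*

PROOF. If $R_0=0$, take $\alpha=0$. Otherwise let $\sigma_n\triangleq\inf\{t:R_t\le1/n\}$ and $I\triangleq\bigcup_n(0,\sigma_n\wedge T]$. On $I$ define $L\triangleq(H/R_-)\cdot S$, so that $R=R_0\mathcal E(L+R_-^{-1}\cdot D)$. Let $\sigma'$ be the first time in $I$ at which $\Delta L\le-1$. The product formula for the stochastic exponential gives $0<R_0\mathcal E(L)\le R$ on $I$ before $\sigma'$.

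Set $\alpha\triangleq R_0\mathcal E(L)_-/R_-$ on $I\cap(0,\sigma']$ and $\alpha\triangleq0$ elsewhere. Then $M=R_0\mathcal E(L)$ on $I\cap(0,\sigma']$. If $\sigma'$ is finite, then $M_{\sigma'}\le0$. If it is infinite, then $R>0$ on $I$. In that case either $I=(0,T]$, or $I=(0,t)$ with $R_{t-}=0$ and hence $M=0$ on $[t,T]$. The assertions hold in each case. □

LEMMA 3. *Let (C1)–(C3) hold at $(\omega,t)$. For $x\ge0$ and $H\in\mathbf R^d$ there is $\widetilde H\in\mathbf R^d$ such that $c\widetilde H=cH$, $\langle\widetilde H,m\rangle\ge\langle H,m\rangle$ and*

$$0\le x+\langle\widetilde H,z\rangle\le(x+\langle H,z\rangle)^+,\qquad z\in\Sigma.$$

PROOF. By (C1), the functional $\langle\widetilde H,\cdot\rangle$ can be prescribed separately on $\operatorname{range}c$ and on $\operatorname{span}\Sigma$. So we only have to solve the inequalities on $\operatorname{span}\Sigma$. Those for a jump basis define a compact set. It therefore suffices to treat finitely many points $z\in\Sigma$.

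If this finite system has no solution, Farkas' lemma gives reals $p_z$ and $s\ge0$ with

$$\sum_zp_zz=sm,\qquad \sum_{p_z>0}p_z\max(\langle H,z\rangle,-x)+x\sum_{p_z<0}|p_z|<s\langle H,m\rangle. \tag{7}$$

In the orthant containing $(p,s)$, the equation defines a pointed polyhedral cone on which the inequality is linear. We may thus take $(p,s)$ on an extreme ray. The solutions of the equation supported in the support of $(p,s)$ then form a line.

If all $p_z\ge0$, the left side of the inequality in (7) is at least $\sum p_z\langle H,z\rangle=s\langle H,m\rangle$, which is impossible. If $s>0$, the points with $p_z\ne0$ are linearly independent, and (C3) gives $p\ge0$. Hence $s=0$, some $p_z$ is negative, and the points with $p_z\neq0$ form a minimal dependent set. By (C2), the coefficients either have the same sign or sum to zero. In both cases $\sum p_z\le0$. The left side is then at least $-x\sum p_z\ge0$, which contradicts (7). □

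PROOF OF PROPOSITION 1. Let $X=X_0+H\cdot S$ be $X'-X''$ stopped at the first time $\sigma$ at which it is nonpositive. On $(0,\sigma]$, apply Lemma 3 with $x=X_-$ and choose $\widetilde H$ predictably, $\mu$-a.e., by measurable selection. After $\sigma$ set $H=\widetilde H=0$.

The difference $K\triangleq H-\widetilde H$ satisfies $cK=0$, $\langle K,m\rangle\le0$ and $\langle K,z\rangle\ge-(X_-+\langle H,z\rangle)^-$ on $\Sigma$. Therefore

$$\iint|\langle K,z\rangle|F(dz)\,d\mu\le2\int_{(0,\sigma]}\int(X_-+\langle H,z\rangle)^-F(dz)\,d\mu=2\mathbb E[X_T^-]\le2X''_0 .$$

So $K$ is $S$-integrable and $K\cdot S=\sum\langle K,\Delta S\rangle-\langle K,m\rangle\cdot A$. It follows that $X^+=X_0+\widetilde H\cdot S+D$, where

$$D_t=\sum_{s\le t\wedge\sigma}\big(\langle K_s,\Delta S_s\rangle+X_s^-\big)-(\langle K,m\rangle\cdot A)_t$$

is increasing.

Apply Lemma 2 to $X^+$ with the integrand $\widetilde H$. Up to the first time at which it is nonpositive, the resulting process satisfies $M=\alpha(X^+_-+\langle\widetilde H,\Delta S\rangle)\ge0$. Hence $0\le M\le X^+\le(X'-X'')^+\le X'$, and $M$ is maximal. □

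The proof of Proposition 2 needs three lemmas. In them we assume that $|\Delta S|\le1$ and that (C1)–(C3) do not hold $\mu$-a.e.

LEMMA 4. *There are $a\in\mathbf R^d$, a constant $C\ge1$, a predictable set $B^0$ with $\mu(B^0)>0$ and predictable vectors $\pi,G$ with the following properties. Let $J\triangleq\{z:\langle a,z\rangle>3\}$ and let $\Pi$ be the orthogonal projection onto $\operatorname{span}(\Sigma\cap J)$. On $B^0$ we have*

$$F(J)>0,\qquad \pi-a\perp\Sigma,\qquad|\pi|+|G|+|c|+\int|z|^2F(dz)\le C,$$

*$1+\langle G,z\rangle\ge0$ for $z\in\Sigma\cap J$, and*

$$|\Pi H-xG|\le C\int_J|x+\langle H,z\rangle|F(dz),\qquad(x,H)\in\mathbf R^{1+d}. \tag{8}$$

*Moreover, one of the following holds throughout $B^0$:*

(a) *$G=0$;*

(b) *$c\pi\in\operatorname{span}\Sigma$ and $\langle\pi,c\pi\rangle\ge1/C$;*

(c) *$c\pi=0$ and $\langle\pi,m\rangle\le-1/C$.*

*In cases (b) and (c) we also have $\Delta A=0$, $F(\mathbf R^d)\le C$ and $\operatorname{span}(\Sigma\cap J)=\operatorname{span}\Sigma$ on $B^0$.*

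PROOF. At almost every point of a nonnull set we find a rational $a$ for which these properties hold with some finite $C$. The spans involved are ranges of matrices of $F$-integrals, so for fixed $a$ all the sets and vectors below are predictable. As there are countably many choices of $a$, of an integer $C$ and of the case, one choice works on a predictable set of positive measure. Both sides of (8) are seminorms. So (8) holds for some $C$ if the left side vanishes whenever the right side does.

Suppose first that (C2) fails on a nonnull set. At a point of this set, some $z\in\Sigma$ equals $\sum p_iz_i$ in a jump basis, with $\sum p_i\ne1$ and some $p_i>0$. Choose $a$ so that $z$ and all $z_i$ lie in $J$. If $x+\langle H,\cdot\rangle$ vanishes on $\Sigma\cap J$, then $x(1-\sum p_i)=0$. Hence $x=0$ and $\Pi H=0$. This gives case (a), with $\pi=a$.

Suppose now that (C2) holds $\mu$-a.e. We shall choose $a$ so that $J$ contains a jump basis. Let $G$ be given by Lemma 1. If $x+\langle H,\cdot\rangle$ vanishes on $\Sigma\cap J$, then so does $\langle H-xG,\cdot\rangle$. Thus $\Pi H=xG$, which gives (8). Let $\pi$ be the minimizer of least norm of $\langle\pi,c\pi\rangle$ over $a+\Sigma^\perp$. Then $c\pi\in\operatorname{span}\Sigma$.

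If (C1) fails, take a nonzero $e\in\operatorname{range}c\cap\operatorname{span}\Sigma$ and choose $a$ with $\langle a,e\rangle\ne0$. Then $\langle\pi,e\rangle\neq0$, so $c\pi\ne0$. This is case (b).

If (C1) holds and (C3) fails, then $c\pi=0$ and $m$ has a negative coordinate in some jump basis. Choose $a$ so that this basis lies in $J$ and $\langle a,m\rangle<0$. This is case (c).

Finally, $c=0$ and $m=0$ hold $\mu$-a.e. on $\{\Delta A>0\}$, the latter because $S$ is a local martingale. So cases (b) and (c) occur only where $\Delta A=0$. □

In case (a) set $\lambda\triangleq1$ and $B^1\triangleq B^0$. In cases (b) and (c) the process $\Lambda^0\triangleq1_{B^0}\cdot A$ is continuous. For parameters $0<\eta\le1$ and $0<\delta\le\eta^2$, to be fixed in Lemma 5, set

$$B^1\triangleq B^0\cap\{\Lambda^0\le\delta\},\qquad\lambda\triangleq\eta/\sqrt\delta\ \text{ in case (b)},\qquad\lambda\triangleq\eta/\delta\ \text{ in case (c)}.$$

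Let $\tau$ be the minimum of $T$ and the first exit time of $1-\lambda(\pi1_{B^1})\cdot S$ from $(0,2)$. Define

$$B\triangleq B^1\cap(0,\tau],\qquad Y\triangleq1-\lambda(\pi1_B)\cdot S,\qquad w\triangleq Y_T^+,\qquad\Lambda\triangleq1_B\cdot A.$$

The process $Y$ is a bounded martingale. Since $\lambda\ge1$,

$$t\in B,\ \Delta S_t\in J\quad\Longrightarrow\quad t=\tau,\ Y_T\le-1. \tag{9}$$

Let $\mathcal A$ be the convex set of pairs $(R,H)$ such that $H\cdot S$ is bounded from above, $D\triangleq R-R_0-H\cdot S$ is increasing and $R_T\le w$. For such a pair $D_T$ is integrable and $R$ is a submartingale. Set

$$\varphi(R,H)\triangleq|\Pi H-R_-G|.$$

By (8), (9) and the compensation formula,

$$\int_B\varphi(R,H)\,d\mu\le C\,\mathbb E\big[|R_0|+|(H\cdot S)_\tau|+D_T\big]<\infty. \tag{10}$$

LEMMA 5. *The parameters $\eta,\delta$ and numbers $\varepsilon\in(0,1/2]$, $\beta>0$ can be chosen so that the following holds. Let $(R,H)\in\mathcal A$ with $R\ge0$, and let $B'\subset B$ be predictable with $\mu(B\setminus B')\le\beta$. If $\varphi(R,H)\le2\varepsilon$ $\mu$-a.e. on $B'$, then $R_0<1$.*

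PROOF. *Case* (a). On $\{\Lambda_T=0\}$ we have $Y\equiv1$ and $w=1$. The probability $p\triangleq\mathbb Q(\Lambda_T>0)$ is positive, since otherwise $\tau=T$ and $B=B^0$ would be null. Set $\varepsilon\triangleq p/4$.

At a jump as in (9) we have $R_{\tau-}+\langle H_\tau,\Delta S_\tau\rangle\le R_\tau\le w=0$. As $F(J)>0$ and the jumps are bounded by $1$, it follows that $R_-\le|\Pi H|\le2\varepsilon$ $\mu$-a.e. on $B'$. Hence $R$ visits $[0,3\varepsilon]$ on the event $\{(1_{B'}\cdot A)_T>0\}$. Stopping at the first visit, we obtain, for every $s>0$,

$$R_0\le3\varepsilon+\mathbb E\big[w1_{\{(1_{B'}\cdot A)_T=0\}}\big]\le3\varepsilon+1-p+\|w\|_\infty\big(\mathbb Q(0<\Lambda_T\le s)+\beta/s\big).$$

The right side is less than $1$ if first $s$ and then $\beta$ are small.

*Cases* (b) *and* (c). Set $\varepsilon\triangleq1/2$. The constants $C_i$ below depend only on $C$. We have $\Lambda_T\le\delta$ and $\lambda\delta\le\eta$. So the continuous martingale part of $Y$ has quadratic variation at most $C_1\eta^2$, and the compensator of $\sum|\Delta Y|$ is at most $C_1\eta$. For $t<\tau$ this gives

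$$R_t\le\mathbb E[w\mid\mathcal F_t]=Y_t+\mathbb E[Y_T^-\mid\mathcal F_t]\le2+C_1.$$

Hence $|\Pi H|\le C_2$ on $B'$.

Consider the probability density

$$\zeta'\triangleq\mathcal E\big(\lambda(\pi1_{B'})\cdot S^c\big)_T\,\exp\Big(\int_0^T1_{B'}F(\mathbf R^d)\,dA\Big)\,1_{\{S\text{ has no jump in }B'\}}.$$

Set $b\triangleq\lambda c\pi-m\in\operatorname{span}\Sigma$. By Girsanov's theorem for absolutely continuous measures [Jacod and Shiryaev (2003), Theorem III.3.11], $S-(b1_{B'})\cdot A$ is a local martingale under $\zeta'\cdot\mathbb Q$. We have $\langle H,b\rangle=\langle\Pi H,b\rangle$ and $\int1_B|b|\,dA\le C_3\sqrt\delta$. As $H\cdot S$ is bounded from above,

$$R_0\le\mathbb E[\zeta'w]+C_2C_3\sqrt\delta. \tag{11}$$

Let $\zeta$ be the density corresponding to $B'=B$. Under $\zeta\cdot\mathbb Q$ the process $Y$ is continuous, so $w=Y_T$. Its drift is $-\lambda\langle\pi,b\rangle\,d\Lambda$. If $\delta$ is small enough, given $\eta$, then $\lambda\langle\pi,b\rangle\ge\eta^2/(2C\delta)$ in both cases. Therefore

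$$\mathbb E[\zeta w]\le1-\frac{\eta^2}{2C}\,\mathbb E[\zeta1_{\{\Lambda_T=\delta\}}].$$

The bounds above give $\mathbb E[\sup|Y-1|]\le C_4\eta$. They also give $\mathbb E[\zeta^2]\le\exp(C_1\eta^2+C\delta)$, so that $\mathbb E|\zeta-1|\le C_4\eta$. Since $\Lambda_T=\delta$ on $\{\Lambda^0_T\ge\delta,\ \sup|Y-1|<1\}$,

$$\mathbb E[\zeta1_{\{\Lambda_T=\delta\}}]\ge\mathbb Q(\Lambda^0_T\ge\delta)-2C_4\eta.$$

Choose $\eta$ with $2C_4\eta<\mathbb Q(\Lambda_T^0>0)$. Then choose $\delta$ so small that $\mathbb E[\zeta w]+C_2C_3\sqrt\delta<1$.

As $\mu(B\setminus B')\to0$, the densities $\zeta'$ converge to $\zeta$ in probability, and hence in $\mathbf L^1$. Since $w$ is bounded, (11) gives $R_0<1$ for small $\beta$. □

Fix these parameters and set $k\triangleq(\|w\|_\infty+2)/(\varepsilon\beta)$. For a predictable set $B'\subset B$ define the concave functional

$$\Phi_{B'}(R,H)\triangleq R_0-k\int_{B'}(\varphi(R,H)-\varepsilon)^+d\mu,\qquad(R,H)\in\mathcal A.$$

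Call a pair in $\mathcal A$ *reduced* if it has the form $(M^+,H)$, where $M=M_0+H\cdot S$, $M_0\geq 0$, and $H=0$ after the first time at which $M\le0$. Lemma 2 replaces a pair with $R_0\ge0$ by a reduced pair with the same initial value, and it multiplies $\varphi$ by $\alpha\le1$.

We need a maximizer for which $\varphi$ is bounded, although the penalty is only Lipschitz. We obtain it by repeatedly discarding the times at which the bound fails.

LEMMA 6. *There is a predictable $B'\subset B$ with $\mu(B\setminus B')\le\beta$ such that $\Phi_{B'}$ attains its maximum over $\mathcal A$ at a reduced pair with $\varphi\le2\varepsilon$ $\mu$-a.e. on $B'$.*

PROOF. Start with $B_0\triangleq B$. Given $B_n$, let $j_n\triangleq\sup_{\mathcal A}\Phi_{B_n}\in[0,\|w\|_\infty]$. Choose a reduced pair with $\Phi_{B_n}(R^n,H^n)\ge j_n-2^{-n}$, and set

$$B_{n+1}\triangleq B_n\cap\{\varphi(R^n,H^n)\le2\varepsilon\}.$$

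Then $j_{n+1}\ge j_n-2^{-n}+k\varepsilon\mu(B_n\setminus B_{n+1})$. Summing over $n$, we find that $B'\triangleq\bigcap_nB_n$ satisfies $\mu(B\setminus B')\le\beta$.

The numbers $j_n$ increase to a limit $j$. By (10), $\Phi_{B'}=\lim_n\Phi_{B_n}\le j$ on $\mathcal A$. On the other hand, $\Phi_{B'}\ge\Phi_{B_n}$. So $(R^n,H^n)$ is a maximizing sequence for $\Phi_{B'}$, with $0\le R^n\le\|w\|_\infty$ and $\varphi\le2\varepsilon$ on $B'$. These properties are preserved by forward convex combinations. The processes $K^n\triangleq1_{B'}\Pi H^n$ are uniformly bounded.

By Theorem 2.7 of Czichowsky and Schachermayer (2016), a uniformly bounded sequence of submartingales has forward convex combinations that converge in probability, at every stopping time, to an optional strong submartingale. The paths of the limit have left and right limits. Passing to convex combinations and to a subsequence, we may therefore assume that

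- $R^n\to\widetilde R$ in this sense;
- $K^n\to K$ in $\mathbf L^2(\mu)$;
- $K^n\cdot S\to K\cdot S$ uniformly on $[0,T]$, almost surely.

Let $R_t\triangleq\widetilde R_{t+}$ for $t<T$ and $R_T\triangleq\widetilde R_T$. Then $R_0\ge\lim_n R^n_0$ and $R_T\le w$.

Set $S'\triangleq S-(1_{B'}\Pi)\cdot S$, and let $\mathbb Q'$ be any equivalent local martingale measure for $S'$. The process $\sup_n|K^n\cdot S|$ is càdlàg, with jumps bounded by a constant $\ell>0$. Let $\theta_i$ be the first time at which it reaches the level $2i\ell$ or more. Then $\theta_i<\theta_{i+1}$ whenever $\theta_i\le T$, and almost surely $\theta_i=\infty$ for large $i$.

Each process $R^n-K^n\cdot S$ is the sum of $R_0^n+H^n\cdot S'$ and an increasing process. Stopped at $\theta_{i+1}$, these processes are uniformly bounded $\mathbb Q'$-submartingales. The right-continuous regularization of their limit is a $\mathbb Q'$-submartingale, and it equals $R-K\cdot S$ on $[0,\theta_i\wedge T]$. Hence $R-K\cdot S$ is a local submartingale under every such $\mathbb Q'$.

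By the optional decomposition theorem [Kramkov (1996), in the form of Föllmer and Kabanov (1998)], a process with this property equals $R_0+H'\cdot S'+D$ with $D$ increasing. Set $H\triangleq K+H'-1_{B'}\Pi H'$. Then $(R,H)\in\mathcal A$ and $\Pi H=K$ on $B'$.

We claim that $\varphi(R^n,H^n)\to\varphi(R,H)$ in $\mu$-measure on $B'$. In case (a) this is clear, because $G=0$. In cases (b) and (c) the process $\Lambda$ is continuous. Changing time by its inverse gives $\mathbb E\int|R^n-\widetilde R|\,d\Lambda\to0$. On each path, $R^n=R^n_-$ and $\widetilde R=R_-$ except at countably many times. This proves the claim.

Thus $\varphi(R,H)\le2\varepsilon$ on $B'$, and bounded convergence gives $\Phi_{B'}(R,H)\ge j$. It remains to replace $(R,H)$ by a reduced pair. □

PROOF OF PROPOSITION 2. *Step* 1: *the case $|\Delta S|\le1$.* Let $B'$ and $(M^+,H)$ be given by Lemma 6. By Lemma 5, $M_0<1$. For small $s>0$ the pair $(sY,-s\lambda\pi1_B)$ belongs to $\mathcal A$ and has $\varphi\le\varepsilon$ on $B$. It incurs no penalty, so $M_0\ge s>0$. Define

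$$\rho\triangleq\tau\wedge\inf\{t:M_t\le0\},\qquad W_t\triangleq Y_{t\wedge\rho}-M_{t\wedge\rho},\qquad\Gamma\triangleq\{\rho\in B',\ \Delta S_\rho\in J\}.$$

The process $M$ is bounded from above, and $|M|\le\|w\|_\infty+|M_T|\in\mathbf L^1$. Hence $W$ is a martingale bounded from below, and $W_0>0$. On $\Gamma$,

$$M_\rho=M_{\rho-}(1+\langle G_\rho,\Delta S_\rho\rangle)+\langle\Pi_\rho H_\rho-M_{\rho-}G_\rho,\Delta S_\rho\rangle\ge-2\varepsilon\ge-1.$$

By (9), $W_T\le0$ on $\Gamma$. We take for $X''$ a large constant and set $X'\triangleq W+X''$.

Let $X=X_0+H^X\cdot S$ be a supermartingale with $X_T\ge-W_T^+$. Then $X_\rho\ge-W_\rho^+$. For small $s>0$,

$$M_\rho-sX_\rho\le M_\rho+s(Y_\rho-M_\rho)^+.$$

On $\{\rho=\tau\}$ the right side is at most $\max(M_\tau,Y_\tau)\le w$. On $\{\rho<\tau\}$ it is at most $sY_\rho$, because there $M_\rho\le0<Y_\rho$.

Define a process equal to $M-sX$ before $\rho$. From $\rho$ on, let it equal $M_\rho-sX_\rho$ if $\rho=\tau$, and $sY$ if $\rho<\tau$. With the integrand $H-sH^X$ on $(0,\rho]$ and $-s\lambda\pi1_B$ afterward, it forms a pair in $\mathcal A$. This pair has initial value $M_0-sX_0$ and incurs no penalty after $\rho$. The optimality of $(M^+,H)$ and the Lipschitz property of the penalty give

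$$-X_0\le k\int_{B'\cap(0,\rho]}|\Pi H^X-X_-G|\,d\mu\le kC\,\mathbb E[|X_\rho|1_\Gamma].$$

The second inequality follows from (8), (9) and the compensation formula.

On $\Gamma$ we have $X_\rho\ge0$. By the supermartingale property, $\mathbb E[X_\rho1_\Gamma]\le X_0-\mathbb E[X_T1_{\Gamma^c}]$. This proves (6) with $\kappa\triangleq1+1/(kC)$.

*Step* 2: *the general case.* We change the numéraire, as in Delbaen and Schachermayer (1995). Choose stopping times $\tau_n$, eventually equal to $T$, such that the components of $S^{\tau_n}$ are martingales bounded from below. For sufficiently small constants $a_n>0$, the wealth process

$$Z_t\triangleq1+\sum_{n\geq1}a_n\sum_{i=1}^d(S^i_{t\wedge\tau_n}-S^i_0)$$

is a martingale with $Z\ge1/2$. It equals $\mathcal E(\vartheta\cdot S)$, where $\vartheta$ is a strictly positive multiple of $(1,\dots,1)$.

The process $\bar S\triangleq S-Z^{-1}\cdot[S,Z]$ is a local martingale under $\bar{\mathbb Q}\triangleq Z_T\cdot\mathbb Q$. For $X=X_0+H\cdot S$, Itô's formula gives

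$$d(X/Z)=Z_-^{-1}(H-X_-\vartheta)\,d\bar S,$$

and this relation can be inverted. So the wealth processes for $\bar S$ are exactly the ratios $X/Z$.

Under $\bar{\mathbb Q}$, the process $\bar S$ has the same matrix $c$. Its jump kernel $\bar F$ is the image of $(1+\langle\vartheta,z\rangle)F(dz)$ under $z\mapsto\bar z\triangleq z/(1+\langle\vartheta,z\rangle)$. This map preserves spans and the signs of coordinates, and $\int\bar z\,\bar F(d\bar z)=m$ when the integrals exist. If the coordinates of $z$ in a jump basis sum to $s$, those of $\bar z$ in the image basis sum to $(s+\langle\vartheta,z\rangle)/(1+\langle\vartheta,z\rangle)$. This equals $1$ only if $s=1$. Hence (C1)–(C3) do not hold almost everywhere for $\bar S$.

At almost every $(\omega,t)$, the components of $z\in\Sigma$ are bounded from below and $1+\langle\vartheta,z\rangle\ge1/(2Z_-)$. So $\bar z$ is bounded on $\Sigma$. Integrating a suitable predictable process with values in $(0,1]$ against $\bar S$, we make the jumps bounded by $1$. This changes neither the wealth processes nor the conditions (C1)–(C3).

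Apply Step 1 to this process under $\bar{\mathbb Q}$, and multiply the resulting $X'$ and $X''$ by $Z$. Bayes' formula gives all the assertions. □

We now turn to the theorems. Expectations are again taken under the agent's belief.

PROOF OF THEOREM 1. Let $(y,r)\in\partial u(x,q)$. The function $u$ is nondecreasing in the directions of $\mathcal K$, so $(y,r)\in\operatorname{cl}\mathcal L$. Take $(y_0,r_0)\in\mathcal L$ with $v(y_0,r_0)<\infty$ and set

$$(y_n,r_n)\triangleq(1-1/n)(y,r)+(y_0,r_0)/n\in\mathcal L.$$

By (H1), the values $v(y_n,r_n)$ are finite and $\limsup_nv(y_n,r_n)\le u(x,q)-xy-\langle q,r\rangle$.

The corresponding dual solutions are bounded in $\mathbf L^1$. By Komlós' lemma they have forward convex combinations $h_n$ converging almost surely to some $h\geq0$. Since $V^-(z)/z\to0$ as $z\to\infty$, the variables $V^-(h_n)$ are uniformly integrable, as in Kramkov and Schachermayer (1999). Convexity and Fatou's lemma give

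$$\mathbb E[V(h)]\le u(x,q)-xy-\langle q,r\rangle,\qquad\mathbb E[hg]\le xy+\langle q,r\rangle\quad\text{for }g\in\mathcal C(x,q).$$

For a maximizing sequence $(g_n)$ it follows that

$$\mathbb E[V(h)+hg_n-U(g_n)]+\big(xy+\langle q,r\rangle-\mathbb E[hg_n]\big)\le u(x,q)-\mathbb E[U(g_n)]\to0.$$

Both terms on the left are nonnegative, so both tend to zero. In particular, $\mathbb E[V(h)]=u(x,q)-xy-\langle q,r\rangle$.

By the strict concavity and monotonicity of $U$, the sequence $g_n$ converges in probability to $(U')^{-1}(h)$ on $\{h>0\}$ and to $\infty$ on $\{h=0\}$. By (H2), $h>0$ almost surely. By (H3), $(y,r)\in\mathcal L$ and $h\in\mathcal D(y,r)$. By (H1), $h$ solves the dual problem. As $h=U'(\lim_n g_n)$, it does not depend on $(y,r)$. This proves (i) and (ii).

By (H2), $\widehat g\in\mathcal C(x,q)$, and by (ii) it is the only possible solution. Assertion (iii) follows from

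$$\mathbb E[U(\widehat g)]=\mathbb E[V(\widehat h)+\widehat h\widehat g]=u(x,q)-xy-\langle q,r\rangle+\mathbb E[\widehat h\widehat g].\qquad\square$$

The stop-loss property enters the proof of Theorem 2 through the following lemma.

LEMMA 7. *Let the assumptions of Theorem 2 hold. Let $s>0$, $(x-s,q)\in\operatorname{cl}\mathcal K$ and $g\in\mathcal C(x,q)$. Then there are $g'\ge g$ and $M\in\mathcal X(s)$ such that*

$$g'+tM_T\in\mathcal C(x+ts,q),\qquad t\ge-1.$$

PROOF. Let $Z$ be a maximal process with $Z_T\ge|\langle q,f\rangle|$. Take $X\in\mathcal X(x,q)$ with $g\le X_T+\langle q,f\rangle$, and take $\widetilde X\in\mathcal X(x-s,q)$. The processes $X+Z$ and $\widetilde X+Z$ are nonnegative. They are dominated at time $T$ by maximal processes $X'$ and $X''$ with the same initial values.

Set $g'\triangleq X'_T-Z_T+\langle q,f\rangle\ge g$. Since $X''_T-Z_T+\langle q,f\rangle\ge0$, we have $g'\ge(X'_T-X''_T)^+$. The stop-loss property gives a maximal $M$ with $M_0=s$ and $M_T\le g'$. Then $X'-Z+tM\in\mathcal X(x+ts,q)$ for $t\ge-1$. □

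PROOF OF THEOREM 2. (i) Let $(y,r)\in\partial u(x,q)$. Since $\widehat h\in\mathcal D(y,r)$, the right side of (5) is at most $y$.

Choose $s>0$ with $(x-s,q)\in\mathcal K$, and apply Lemma 7 to a maximizing sequence. We obtain a maximizing sequence $(g_n')$ and processes $M^n\in\mathcal X(s)$ with $g'_n-M^n_T\in\mathcal C(x-s,q)$. By (4),

$$\mathbb E[\widehat hM^n_T]\ge\mathbb E[\widehat hg'_n]-(x-s)y-\langle q,r\rangle\to sy.$$

So the first coordinate of every subgradient equals the right side of (5). Hence $\partial_xu$ exists. It is continuous because $\partial u$ is locally bounded and has a closed graph.

(ii) By (4), $xy+\langle q,r\rangle$ is constant on $\partial u(x,q)$. By (i), so is $y$, and hence so is $\langle q,r\rangle$. If $N=1$ and $q\ne0$, the subdifferential is a single point. A concave function that is differentiable on an open set is continuously differentiable there.

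(iii) Let $s\triangleq x-x_0$ and $y\triangleq\partial_xu(x,q)$. Apply Lemma 7 to $\widehat g$. By optimality $g'=\widehat g$, so $0\le M_T\le\widehat g$. Using $\widehat g-M_T/2\in\mathcal C(x-s/2,q)$ as in (i), we get $\mathbb E[\widehat hM_T]=sy$. For $t\ge1$,

$$U'(\widehat g+(t-1)M_T)\ge U'(t\widehat g)\ge t^{-\gamma}\widehat h,$$

and for $0<t\le1$ both inequalities are reversed. Multiply by $M_T$, integrate in $t$ from $1$ to $s'/s$ and take expectations. This gives

$$u(x_0+s',q)-u(x_0+s,q)\ge s^\gamma\partial_xu(x_0+s,q)\int_s^{s'}t^{-\gamma}dt,\qquad s,s'>0.$$

Adding the same inequality with $s$ and $s'$ interchanged proves (iii). □

PROOF OF THEOREM 3. The stop-loss property does not depend on the belief or on the private risk. So (iii) implies (i) and (ii) by Theorem 2.

*Step* 1. We show that the conclusion of Proposition 2 contradicts (i) and (ii). As in the examples of Larsen, Soner and Žitković (2020), the kink comes from the constraint that terminal wealth be nonnegative. Set

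$$U(x)\triangleq2\sqrt x,\qquad f\triangleq W_T^++\xi,\qquad\psi\triangleq\int_0^1U'(W_T^++s)\,ds,\qquad\frac{d\widetilde{\mathbb P}}{d\mathbb Q}\triangleq\nu\,\frac{1+1_{\Gamma^c}}{\psi}, \tag{12}$$

where $\nu>0$ is the normalizing constant. We have $(W_T^++1)^{-1/2}\le\psi\le2$. So $\widetilde{\mathbb P}$ is well defined and $\widetilde{\mathbb E}[U(f)]<\infty$. Condition (2) holds because $0<f\le X'_T+1$. Since $-W\in\mathcal X(-W_0,1)$ and $(W_0,0)\in\mathcal K$, we have $(0,1)\in\mathcal K$.

Let $X\in\mathcal X(x,1)$. As $X_T$ does not depend on $\xi$, we have $X_T\ge-W_T^+$. In particular, $X_T\ge0$ on $\Gamma$. Moreover, $X+X'\ge0$, so $X$ is a $\mathbb Q$-supermartingale. By concavity and (6),

$$\widetilde{\mathbb E}[U(X_T+f)]-\widetilde{\mathbb E}[U(f)]\le\widetilde{\mathbb E}[U'(f)X_T]=\nu\,\mathbb E_{\mathbb Q}[X_T+X_T1_{\Gamma^c}]\le\nu\big(x+\min(x,\kappa x)\big).$$

Thus $u(0,1)=\widetilde{\mathbb E}[U(f)]$, and (3) holds. Both $2\nu$ and $(1+\kappa)\nu$ are subgradients of $u(\cdot,1)$ at $0$, so (i) fails.

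Each of these two numbers is the first coordinate of some $(y,r)\in\partial u(0,1)$. By (4), $r=\widetilde{\mathbb E}[fU'(f)]>0$ for both. The two prices $r/y$ differ, so (ii) fails.

*Step* 2. Let $S$ be locally bounded from below. By Step 1 and Proposition 2, each of (i) and (ii) implies that (C1)–(C3) hold $\mu$-a.e. for every $\mathbb Q\in\mathcal M$. By Proposition 1, their validity for some $\mathbb Q$ implies (iii). So all four assertions are equivalent.

*Step* 3. For general $S$, fix $\mathbb Q\in\mathcal M$ and consider the predictable compact convex sets

$$\Theta\triangleq\{\vartheta\in\mathbf R^d:|\vartheta|\le1,\ \langle\vartheta,z\rangle\ge-1\text{ for all }z\in\Sigma\}.$$

Select predictable $\vartheta^1,\dots,\vartheta^d\in\Theta$ that span $\operatorname{span}\Theta$. The $\mathbb Q$-local martingale $\widetilde S\triangleq(\vartheta^i\cdot S)_{1\le i\le d}$ is locally bounded from below.

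If $X_0+H\cdot S\ge0$, then $\mu$-a.e. a positive multiple of $H$ lies in $\Theta$. So $H$ is a predictable linear combination of the $\vartheta^i$. By the associativity of the stochastic integral, $S$ and $\widetilde S$ have the same nonnegative wealth processes.

Suppose that (iii) fails. Then it fails for $\widetilde S$, and Propositions 1 and 2 provide $W$, $\Gamma$ and $\kappa$ for $\widetilde S$. Every process $X$ considered in Step 1 is a wealth process for $\widetilde S$, since $X+X'\ge0$. So Step 1 applies, and (i) and (ii) fail. □

PROOF OF THEOREM 4. Fix $\mathbb Q\in\mathcal M$. By stopping, we obtain a nonconstant nonnegative wealth process $X'$ which is a $\mathbb Q$-martingale. Choose $b\in(0,X'_0)$ such that $\Gamma\triangleq\{X'_T\le b\}$ has positive probability. With $W\triangleq X'-b$, define $U$, $\widetilde{\mathbb P}$ and the first claim $f_1$ by (12).

Let $e$ map $(0,1)$ into the unit sphere of $\mathbf R^{N-1}$. We take $e$ constant on each interval $[1/(n+1),1/n)$ and such that its values on every interval $(0,s)$ are dense in the sphere. Set $(f_2,\dots,f_N)\triangleq1_\Gamma e(\xi)$ and $q^0\triangleq(1,0,\dots,0)$. As before, $(0,q^0)\in\mathcal K$.

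Let $q=(q_1,q')$ and $X\in\mathcal X(x,q)$. Letting $\xi$ tend to zero in the solvency constraint, we find that

$$X_T\ge-q_1W_T^++|q'|1_\Gamma.$$

Hence $X$ is a $\mathbb Q$-supermartingale, and $\widetilde{\mathbb E}[U'(f_1)X_T]\le2\nu x-\nu\,\mathbb Q(\Gamma)|q'|$. By concavity,

$$u(x,q)\le\widetilde{\mathbb E}[U(f_1)]+2\nu x+\big\langle q-q^0,\widetilde{\mathbb E}[U'(f_1)f]\big\rangle-\nu\,\mathbb Q(\Gamma)|q'|,$$

with equality at $(0,q^0)$. So (3) holds, and $\partial u(0,q^0)$ contains a ball of dimension $N-1$. □
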